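\documentclass{article}
\usepackage{amssymb,amsmath}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcounter{punct}[section]
\newcommand{\punct}[1]{\medskip\refstepcounter{punct}{\bf\thesection.\arabic{punct}. #1}}
\def\R{\mathbb R}\def\C{\mathbb C}\def\Z{\mathbb Z}\def\Q{\mathbb Q}
\def\frt{\mathfrak t}\def\cL{\mathcal L}\def\cN{\mathcal N}
\def\la{\langle}\def\ra{\rangle}\def\eps{\varepsilon}
\def\le{\leqslant}\def\ge{\geqslant}
\def\Re{\mathop{\rm Re}}\def\sgn{\mathop{\rm sgn}}
\def\qed{\hfill$\square$\smallskip}

\begin{document}

\begin{center}
\Large\bf Beta integrals over the complex field\\ and invariants of semisimple groups
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

{\small
We evaluate beta integrals over $\Z^r\times\R^r$ attached to self-dual representations whose trace form equals the Killing form. The value is a finite product of gamma functions of the complex field, read off from the Hilbert series of the algebra of invariants. The group $\mathrm{SL}(2)$ gives Neretin's integral; the new cases include $G_2$, $F_4$, $E_6$, $E_7$. The proof also evaluates the corresponding $q$-integrals and bilateral sums, which settles the $E_7$ case and the self-dual $E_6$ case of conjectures of Okazaki and Smith.}

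\section{The statement}

\punct{Gamma function of the complex field.}
We write $x|x'$ for a pair of complex numbers with $x-x'\in\Z$ and set, as in \cite{GGR},
$$
\Gamma^\C(x|x')=i^{x-x'}\,\Gamma(x)/\Gamma(1-x').
$$
Neretin \cite{Ner} proved that for $a_j>0$ with $A=a_1+\dots+a_4<1$,
\begin{multline}
\frac1{8\pi}\sum_{k\in\Z}\int_\R\Bigl|(k+is)\prod_{j=1}^4
\Gamma^\C\bigl(a_j+\tfrac{k+is}2\big|a_j+\tfrac{-k+is}2\bigr)\Bigr|^2ds\\
=\frac{\prod_{j<l}\Gamma^\C(a_j+a_l|a_j+a_l)}{\Gamma^\C(A|A)}.
\label{eq:ner}
\end{multline}
(The constant is printed in \cite{Ner} as $1/4\pi^2$; the value $1/8\pi$ agrees with \cite{DM} and with Theorem \ref{th:main}.) The integrand is built from the roots of $\mathrm{SL}(2)$ and the weights of four copies of $\C^2$. The right side lists the six basic invariants of four vectors and the Pl\"ucker relation between them. We show that this is an instance of a general law.

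\punct{Representations and invariants.}
Let $G$ be a complex simply connected semisimple group of rank $r$, with maximal torus $T$, compact torus $T_c\subset T$, roots $R$, Weyl group $W$ and weight lattice $P$. Let $Q^\vee\subset P^\vee$ be the coroot and coweight lattices, and $\frt=Q^\vee\otimes\R$.

Let $V=V_1\oplus\dots\oplus V_N$ be a sum of nontrivial irreducible representations. The index $\alpha$ runs over $R$. The index $w$ runs over the weights of $V$ with multiplicities, zero weights included. For $a\in\C^N$ we put $a_w=a_j$ if $w$ comes from $V_j$. We assume that
\begin{equation}
V\simeq V^*,\qquad \sum_w w(x)^2=\sum_\alpha\alpha(x)^2\quad\text{for all }x\in\frt.
\label{eq:bal}
\end{equation}
Denote by $\Omega$ the set of $\sigma\in\R^N$ with all $\sigma_j>0$ such that
\begin{equation}
\sum_w(1-2\sigma_w)\,|w(x)|>\sum_\alpha|\alpha(x)|\quad\text{for all nonzero }x\in\frt.
\label{eq:omega}
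\end{equation}
It is nonempty exactly when (\ref{eq:omega}) holds for $\sigma=0$. The Hilbert series of the invariants has a unique expansion
$$
\sum_{n\in\Z_{\ge0}^N}\dim\bigl(S^{n_1}V_1\otimes\dots\otimes S^{n_N}V_N\bigr)^G\,t^n=\prod_{n\ne0}(1-t^n)^{-c(n)},\qquad c(n)\in\Z.
$$
Put $c(t)=\sum c(n)t^n$. We normalize the Lebesgue measure $ds$ on $\frt$ so that the lattice $L=\{x: w(x)\in\Z\text{ for all }w\}$ has covolume 1. If $V$ is faithful, then $L=Q^\vee$.

\punct{The statement.}
Let $a,a'\in\C^N$, and let $K$ be a coset of $Q^\vee$ in $P^\vee$ such that $a_w-a'_w+w(k)\in\Z$ for all $w$ and all $k\in K$. The basic case is $K=Q^\vee$, $a-a'\in\Z^N$. Put
$$
\sigma=\tfrac12\Re(a+a'),\qquad\lambda=\tfrac12(k+is),\qquad\lambda'=\tfrac12(-k+is).
$$

\begin{theorem}\label{th:main}
Let $V$ satisfy {\rm(\ref{eq:bal})} and let $\Omega$ be nonempty. Then $c(t)$ is a polynomial, and the following holds.

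{\rm a)} If $\sigma\in\Omega$, then
\begin{multline}
\frac1{|W|(4\pi)^r}\sum_{k\in K}\int_\frt
\frac{\prod_w\Gamma^\C\bigl(a_w+w(\lambda)\big|a'_w+w(\lambda')\bigr)}
{\prod_\alpha\Gamma^\C\bigl(\alpha(\lambda)\big|\alpha(\lambda')\bigr)}\,ds\\
=\prod_n\Gamma^\C(n\cdot a|n\cdot a')^{c(n)},
\label{eq:main}
\end{multline}
and the left side converges absolutely.

{\rm b)} If $\sigma\in(0,1)^N\setminus\Omega$, the left side does not converge absolutely.
\end{theorem}

The right side is understood as a meromorphic function of $a+a'$. It is well defined: the central element $\exp(2\pi ik)$ fixes all invariants, so $c(n)\ne0$ implies $n\cdot(a-a')\in\Z$.

For $G=\mathrm{SL}(2)$ and $V=4\,\C^2$ we have $c(t)=\sum_{j<l}t_jt_l-t_1t_2t_3t_4$, and we recover (\ref{eq:ner}). The next theorem makes (\ref{eq:main}) explicit for exceptional groups. We denote by $S_\mu$ the Schur polynomials in $t_1,\dots,t_N$, and by $h_m$ the complete symmetric polynomials.

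\begin{theorem}\label{th:exc}
The pairs
$$
(G_2,\,4\cdot\mathbf7),\quad(F_4,\,3\cdot\mathbf{26}),\quad
(E_6,\,2\cdot\mathbf{27}+2\cdot\mathbf{27}^*),\quad(E_7,\,3\cdot\mathbf{56})
$$
satisfy {\rm(\ref{eq:bal})}. For them $\Omega=\{\sigma_j>0,\ \sum\sigma_j<1/\beta\}$ with $\beta=2,6,6,12$ respectively, and
\begin{align*}
c_{G_2}&=S_2+S_{111}+S_{1111}-S_{2222},\\
c_{F_4}&=S_2+S_3+S_{22}+S_{221}+S_{222}+S_{333}-S_{666},\\
c_{E_6}&=(1+XY)h_1(x)h_1(y)+h_2(x)h_2(y)+h_3(x)+h_3(y)\\
&\qquad+X^2h_1(y)+Y^2h_1(x)+(XY)^2+(XY)^3-(XY)^6,\\
c_{E_7}&=S_{11}+S_4+S_{33}+S_{422}+S_{444}+S_{666}-S_{12,12,12}.
\end{align*}
Here $x=(t_1,t_2)$, $y=(t_3,t_4)$, $X=t_1t_2$, $Y=t_3t_4$.
\end{theorem}

\punct{The $q$-integral and the $q$-sum.}
The rank one $q$-analogs of the de Branges--Wilson integral and of the Dougall formula are the Askey--Wilson integral and Bailey's $_6\psi_6$ sum. We need their versions for $V$. Put $(x)_\infty=\prod_{m\ge0}(1-xq^m)$ and, for $z\in T$,
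$$
F(t;z)=\frac{(q)_\infty^r\prod_\alpha(z^\alpha)_\infty}{\prod_w(t_wz^w)_\infty},\qquad
U(t;z)=\frac{\prod_w(qt_wz^w)_\infty}{(q)_\infty^r\prod_\alpha(qz^\alpha)_\infty}.
$$
Let $dz$ be the probability Haar measure on $T_c$.

\begin{theorem}\label{th:q}
Let $V$ be as in Theorem {\rm\ref{th:main}} and $0<q<1$. Then
\begin{align}
\frac1{|W|}\int_{T_c}F(t;z)\,dz&=\prod_n(t^n)_\infty^{-c(n)},\label{eq:I}\\
\sum_{\mu\in Q^\vee}U(t;zq^\mu)&=\prod_n(qt^n)_\infty^{c(n)}.\label{eq:J}
\end{align}
In {\rm(\ref{eq:I})} we assume $|t_j|<1$. In {\rm(\ref{eq:J})} we assume $z^\alpha\notin q^\Z$ and $|t_j|\le q^{-\sigma_j}$ for some $\sigma\in\R^N$ satisfying {\rm(\ref{eq:omega})}. Also, {\rm(\ref{eq:J})} is an identity of power series in $q$ for every $t\in\C^N$ and every $z$ with all $z^\alpha\ne1$.
\end{theorem}

\punct{Earlier work.}
Derkachov and Manashov \cite{DM} extended (\ref{eq:ner}) to the root systems $A_r$ and $C_r$. Their $C_r$ integral is (\ref{eq:main}) for $2r+2$ copies of the standard representation. Sarkissian and Spiridonov \cite{SS1,SS2} obtained balanced integrals of types I and II for these root systems as limits of hyperbolic integrals. To our knowledge, no evaluation over the complex field was known for an exceptional root system.

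Theorem \ref{th:q} was known in separate cases. Gustafson treated classical groups and $G_2$, see \cite{Gus}, and Ito treated $F_4$ \cite{Ito1,Ito2}. For $E_6$ and $E_7$, product formulas were conjectured by Okazaki and Smith \cite[\S\S6,7]{OS}. We take $c_{G_2}$ and $c_{F_4}$ from the literature: they are given by the case $q=0$ of (\ref{eq:I}) as evaluated in \cite{Gus} and \cite{Ito2}. These evaluations are reproduced in \cite[(4.5), (5.9)]{OS}, where a misprint in \cite{Ito2} is corrected.

Several ideas below have precedents. Lemma \ref{l:adm} is a root system version of the theorem of Kontsevich and Soibelman on admissible series \cite[Theorem 9]{KS}; such series are studied at roots of unity in \cite{GSWZ}. The constancy in $z$ of sums like (\ref{eq:J}) underlies the work of Macdonald \cite{Mac}, Gustafson and Ito. The splitting of a complex integral into two factors goes back to Ismagilov, see \cite{DM}. In gauge theory the left side of (\ref{eq:main}) is a two-sphere partition function \cite{BC}, the left sides of (\ref{eq:I}) and (\ref{eq:J}) are half-indices \cite{DGP}, and the specializations in Subsection \ref{ss:exc} are known as Higgsing.

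\punct{Plan of the paper.}
Section 2 contains the proofs. We show that the $q$-integral is an infinite product and that the $q$-sum is obtained from it by $q\mapsto q^{-1}$. This forces Theorem \ref{th:q}. A $q$-deformation of (\ref{eq:main}) turns out to be the product of (\ref{eq:I}) and (\ref{eq:J}), and we let $q\to1$. Section 3 lists what remains open.

\section{Calculation}

\punct{Convergence.}
Let $\frac12\le q<1$ and $\eps=-\ln q$. Put
$$
\gamma(x)=q^{-x(x-1)/4}(1-q)^{1-x}\frac{(q)_\infty}{(q^x)_\infty},\qquad
\Gamma_q^\C(x|x')=\frac{\gamma(x)}{\gamma(1-x')}.
$$
We have $\gamma(x+1)=[x]\gamma(x)$, where $[x]=(q^{-x/2}-q^{x/2})/(1-q)$. Hence
\begin{equation}
\begin{gathered}
\Gamma_q^\C(x|x')=(-1)^{x-x'}\Gamma_q^\C(x'|x),\\
\bigl(\Gamma_q^\C(x|x')\,\Gamma_q^\C(-x|-x')\bigr)^{-1}=-(-1)^{x-x'}[x][x'].
\end{gathered}
\label{eq:refl}
\end{equation}
In particular, at a pole of $\Gamma^\C_q$ both $\Re x\le0$ and $\Re x'\le0$. As $q\to1$, $\gamma$ tends to $\Gamma$ locally uniformly off the poles. We allow the limit value $q=1$ in this subsection.

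Let $\Phi_q$ be the integrand of (\ref{eq:main}) with $\Gamma^\C$ replaced by $\Gamma_q^\C$. For $q<1$, the terms quadratic in $\lambda,\lambda'$ in the exponent of $q$ cancel by (\ref{eq:bal}). The linear terms cancel since the weights of each $V_j$ sum to zero. Therefore
\begin{gather}
\Phi_q=C\,F(q^a;q^\lambda)\,U(q^{-a'};q^{-\lambda'}),\label{eq:split}\\
C=q^{-\sum_w(a_w(a_w-1)-a'_w(a'_w-1))/4}\,(1-q)^{\sum_w(1-a_w-a'_w)-|R|}.\notag
\end{gather}
Denote by $Z_q(a|a')$ the left side of (\ref{eq:main}) with the integrand $\Phi_q$ and with $s$ running over $\frt/\frac{4\pi}\eps L$ (over $\frt$ if $q=1$). For real $m,y$ put
$$
\la m,y\ra=q^{-|m|/4}\Bigl(1+\frac{|1-q^{|m|/2+iy}|}{1-q}\Bigr)\ge1.
$$
The sign $\asymp$ means that the ratio of the two sides lies between positive constants.

\begin{lemma}\label{l:est}
Uniformly in $q\in[\frac12,1]$, $m\in\Z$, $y\in\R$ and $\sigma$ in a compact subset of $(0,1)$,
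$$
\bigl|\Gamma_q^\C(\sigma+\tfrac m2+iy\,|\,\sigma-\tfrac m2+iy)\bigr|\asymp\la m,y\ra^{2\sigma-1}.
$$
\end{lemma}

{\sc Proof.} We may assume $q<1$ and, by (\ref{eq:refl}), $m\ge0$. Put $v=q^{m/2+iy}$ and $\phi(x)=\ln|1-q^xv|$. The left side equals
$$
\bigl(q^{m/4}(1-q)\bigr)^{1-2\sigma}\exp\sum_{l\ge0}\bigl(\phi(l+1-\sigma)-\phi(l+\sigma)\bigr).
$$
For $x>0$ we have $|\phi''(x)|\le\eps^2q^x(1-q^x)^{-2}\le x^{-2}$. So the $l$-th term is
$$(1-2\sigma)\bigl(\phi(l+1+\sigma)-\phi(l+\sigma)\bigr)+O\bigl((l+1)^{-2}\bigr),$$
and the sum is $(2\sigma-1)\phi(\sigma)+O(1)$. Finally, $|1-q^\sigma v|\asymp|1-v|+1-q$. \qed

For a weight or root $\nu$ write $\la\nu\ra=\la\nu(k),\nu(s)/2\ra$. Define
$$
\cN_q(\sigma)=\sum_{k\in Q^\vee}\int\prod_\alpha\la\alpha\ra\prod_w\la w\ra^{2\sigma_w-1}\,ds,
$$
with the same range of $s$ as in $Z_q$. This function increases in each $\sigma_j$. Choose an involution $j\mapsto j^*$ with $V_{j^*}\simeq V_j^*$ and put $\bar\sigma_j=(\sigma_j+\sigma_{j^*})/2$. Replacing $\sigma$ by $\bar\sigma$ changes neither $\cN_q$ nor (\ref{eq:omega}).

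\begin{corollary}\label{cor}
Let $\sigma\in(0,1)^N$. The estimates in {\rm a)} and {\rm b)} are uniform in $q\in[\frac12,1]$ and locally uniform in the parameters.

{\rm a)} $\sum_{k\in K}\int|\Phi_q|\,ds\asymp\cN_q(\sigma)$.

{\rm b)} For $K=Q^\vee$ we have $Z_q(\bar\sigma|\bar\sigma)\asymp\cN_q(\sigma)$.

{\rm c)} For fixed $q<1$, $\cN_q(\sigma)$ is finite if and only if $\sigma\in\Omega$, and then its terms decay exponentially in $k$. Moreover, $\Omega\subset(0,1)^N$.
\end{corollary}

{\sc Proof.} a) Bounded shifts of $m$ and $y$ change $\la m,y\ra$ by a bounded factor. By (\ref{eq:refl}), the roots $\pm\alpha$ contribute $(-1)^{\alpha(k)}|[\alpha(\lambda)]|^2$. Its modulus is $O(\la\alpha\ra^2)$, and is $\asymp\la\alpha\ra^2$ when $\alpha(k)\ne0$. Every point of $Q^\vee$ lies within a bounded distance of a point of $K$ at which no root vanishes. Now apply Lemma \ref{l:est}.

b) For $a=a'=\bar\sigma$, a pair of weights $\pm w$ contributes $(-1)^{w(k)}$ times a squared modulus, and a zero weight contributes a positive number. By (\ref{eq:bal}) these signs cancel the signs of the roots. So $\Phi_q\ge0$.

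c) The $k$-th term is $\asymp q^{e(k)/4}$, where $e$ is the left side of (\ref{eq:omega}) minus the right side. The function $e$ is linear on the cones of a rational fan. Hence either $e(x)\ge{\rm const}\,|x|$ with a positive constant, or $e\le0$ on a rational ray.

For the last claim, let $x$ be the coroot of a long root of a simple factor acting nontrivially on $V_j$. Then $\sum|w(x)|\le\sum w(x)^2=\sum|\alpha(x)|+4$. So (\ref{eq:omega}) gives $\sum\sigma_w|w(x)|<2$, and $V_j$ contributes at least $2\sigma_j$ to this sum. \qed

\punct{The affine Weyl denominator.}
For $\mu\in Q^\vee$ put
$$
\kappa(\mu)=\sum_{\alpha>0}\alpha(\mu)\,\alpha\in P,\qquad b(\mu)=\tfrac12\sum_{\alpha>0}\alpha(\mu)^2\in\Z.
$$
Let $\rho$ be the half-sum of the positive roots and $\delta=z^\rho\prod_{\alpha>0}(1-z^{-\alpha})$. We use two standard facts, see \cite[Chapters 6, 12]{Kac}. The first is the Macdonald identity
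$$
D(z):=\delta\,(q)_\infty^r\prod_\alpha(qz^\alpha)_\infty
=\sum_{\mu\in Q^\vee}\sum_{\omega\in W}\sgn(\omega)\,q^{\rho(\mu)+b(\mu)}z^{\omega(\rho+\kappa(\mu))}.
$$
The second is that $\rho$ is the only point of $P$ in the open fundamental alcove of the affine reflection group $W\ltimes\kappa(Q^\vee)$.

On Laurent polynomials $g(z)$ define
$$
\ell_q(g)=\frac1{|W|}\int_{T_c}g(z)D(z^{-1})\,dz,\qquad
(\tau_\mu g)(z)=q^{-b(\mu)}z^{\kappa(\mu)}g(zq^{-\mu}).
$$
The Macdonald identity gives
\begin{equation}
\ell_q(\tau_\mu g)=\ell_q(g),\qquad\ell_q(\omega g)=\sgn(\omega)\,\ell_q(g),\qquad\ell_q(\delta)=1.
\label{eq:ell}
\end{equation}
Denote the reflection in a root $\alpha$ by $\omega_\alpha$. If $\nu\in P$ is fixed by an affine reflection, then $\tau_\mu\omega_\alpha z^\nu=z^\nu$ for some $\alpha$ and some $\mu\in\Z\alpha^\vee$. Hence the second fact gives:

\smallskip
$(*)$ {\it The module $\Q[q^{\pm1}][P]$ is spanned over $\Q[q^{\pm1}]$ by $\delta$ and by the elements $g-\tau_\mu g$ and $g+\omega_\alpha g$.}
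\smallskip

In particular, (\ref{eq:ell}) determines $\ell_q$.

Put $H(z)=\prod_w(t_wz^w)_\infty^{-1}$. The Taylor series in $t$ of the left side of (\ref{eq:I}) is
$$I(t;q)=\ell_q(\delta H).$$
For an irreducible character $\chi$, the value $\ell_q(\delta\chi)$ is $0$ or $\pm q^m$ with $m\ge0$. So the coefficients of $I$ lie in $\Q(q)\cap\Z[[q]]$.

We have $D(zq^\mu)=q^{-b(\mu)}z^{-\kappa(\mu)}D(z)$. So for an antisymmetric Laurent polynomial $g$,
$$
\sum_\mu\frac gD(zq^\mu)=\frac1{D(z)}\sum_\mu q^{b(\mu)}z^{\kappa(\mu)}g(zq^\mu).
$$
Composed with antisymmetrization, the right side satisfies (\ref{eq:ell}) with $q^{-1}$ in place of $q$. Hence it equals $\ell_{1/q}(g)$. By Euler's expansions, the substitution $q\mapsto q^{-1}$ in the Taylor coefficients turns $1/(x)_\infty$ into $(qx)_\infty$. Since $U=(\delta/D)\prod_w(qt_wz^w)_\infty$, we obtain
\begin{equation}
\sum_\mu U(t;zq^\mu)=I(t;q^{-1})
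\label{eq:inv}
\end{equation}
coefficientwise in $t$. Each coefficient converges both numerically and as a Laurent series in $q$.

\punct{Roots of unity.}

\begin{lemma}\label{l:adm}
There are integers $f(n,m)$, finitely many of them nonzero for each $n$, such that
$$
I(t;q)=\prod_{n\ne0}\prod_{m\ge0}(q^mt^n)_\infty^{-f(n,m)}.
$$
\end{lemma}

{\sc Proof.} {\it Step 1.} Put $\cL(g)=\ell_q(gH)/I$ and extend $\cL$ to power series in $t$. This functional is $W$-antisymmetric, $\cL(\delta)=1$, and
\begin{equation}
\cL(g)=\cL(B_\mu\tau_\mu g),\qquad B_\mu=H(zq^{-\mu})/H(z).
\label{eq:rel}
\end{equation}
The series $B_\mu$ has coefficients in $\Z[q^{\pm1}][P]$ and equals 1 at $t=0$. By $(*)$ and induction on the degree in $t$, all coefficients of all $\cL(z^\nu)$ lie in $\Q[q^{\pm1}]$. So we may substitute any nonzero number for $q$.

{\it Step 2.} Let $q=\zeta$ be a primitive $p$-th root of unity, $p\ge1$. Write $t^p=(t_1^p,\dots,t_N^p)$ and
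$$E_\mu(t;z)=z^{\kappa(\mu)}\prod_w(1-t_wz^w)^{-w(\mu)}.$$
The operator $B_{p\mu}\tau_{p\mu}$ is multiplication by $E_\mu(t^p;z^p)$. So $\cL$ vanishes on the ideal of the system
\begin{equation}
E_\mu(t^p;z^p)=1,\qquad\mu\in Q^\vee.
\label{eq:bethe}
\end{equation}
It suffices to take $\mu$ in a basis. At $t=0$ the system defines a finite subgroup of $T$, and its Jacobian is nonzero. By Hensel's lemma each point $y$ of this subgroup lifts to a unique formal solution $y(t)$, and the quotient of $\C[P][[t]]$ by the ideal is a sum of copies of $\C[[t]]$ indexed by these points. Thus
$$\cL(g)=\sum_ym_y(t)\,g(y(t)).$$

We claim that $m_y=0$ if $y^{p\alpha}=1$ for some root $\alpha$. Indeed, write $y^\alpha=\zeta^l$ and $\mu=l\alpha^\vee$. The map $z\mapsto\omega_\alpha(z\zeta^{-\mu})$ preserves (\ref{eq:bethe}) and fixes $y$, so it fixes $y(t)$. Comparing the terms at $y$ in $\cL(B_\mu\tau_\mu\omega_\alpha g)=-\cL(g)$, we get
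$$m_y\,B_\mu(y(t))\,\zeta^{-b(\mu)}y(t)^{\kappa(\mu)}=-m_y.$$
Since $\kappa(\alpha^\vee)=b(\alpha^\vee)\alpha$, the multiplier of $m_y$ on the left equals 1 at $t=0$. Hence $m_y=0$.

The regular solutions of the equations $z^{\kappa(\mu)}=1$ form a single $W$-orbit, that of Kostant's element \cite{Kos}. Indeed, if $z=\exp(2\pi ix)$ with $x$ in the open fundamental alcove of $G$, then $\kappa(x)$ is a weight and must equal $\rho$. Let $z_*(t)$ be the lift of this point for $p=1$. If $m_y\ne0$, then $y(t)^p$ is $W$-conjugate to $z_*(t^p)$. So for every $W$-invariant $g$,
\begin{equation}
\cL\bigl(\delta(z)g(z^p)\bigr)\big|_{q=\zeta}=g(z_*(t^p)).
\label{eq:frob}
\end{equation}

{\it Step 3.} For a series $S(t)$ over $\Q(q)$ with $S(0)=1$, put
$$R_{j,p}(t;q)=S(t_1,\dots,q^pt_j,\dots,t_N)/S(t).$$
Call $S$ {\it good} if all $R_{j,p}$ have coefficients in $\Q[q^{\pm1}]$ and $R_{j,p}(t;\zeta)=R_{j,1}(t^p;1)$ for all primitive $p$-th roots $\zeta$. Good series form a group, and it contains all $(q^mt^n)_\infty$. For $S=I$ we have
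$$R_{j,p}=\cL\Bigl(\delta\prod_{w\in V_j}\prod_{l=0}^{p-1}(1-q^lt_jz^w)\Bigr).$$
So $I$ is good by Step 1 and (\ref{eq:frob}).

Let $S$ be good with coefficients in $\Z[[q]]$, and let $g_n(q)t^n$ be a nonconstant term of the least total degree. Choose $j$ with $n_j>0$. The coefficient of $t^n$ in $R_{j,p}$ is $(q^{pn_j}-1)g_n$. Taking $p=1$, we see that the poles of $g_n$ are simple and lie at roots of unity. For $p\ge2$ the series $R_{j,1}(t^p;1)$ has no term $t^n$. Hence $(q^{pn_j}-1)g_n$ vanishes at $\zeta$, and $g_n$ has no pole there.

Thus $(1-q)g_n=\sum_mf(n,m)q^m$ is a polynomial with integer coefficients. Multiplication of $S$ by $\prod_m(q^mt^n)_\infty^{f(n,m)}$ removes the term $g_nt^n$. We start from $S=I$ and proceed by induction on the degree. \qed

\punct{Proof of Theorem \ref{th:q}.}
For an integer $l\ge0$ the product $(q^{1-l}x)_\infty$ has order $-\binom l2$ in $q$. Therefore $U(t;zq^\mu)$ is a Laurent series in $q$ of order at least
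$$
\Delta(\mu)=\sum_{\alpha(\mu)<0}\binom{|\alpha(\mu)|}2-\sum_{w(\mu)<0}\binom{|w(\mu)|}2
=\frac14\Bigl(\sum_w|w(\mu)|-\sum_\alpha|\alpha(\mu)|\Bigr).
$$
The second equality uses both parts of (\ref{eq:bal}). The coefficients of this series are polynomials in $t$, and their denominators are products of factors $1-z^\alpha$.

Since $\Omega$ is nonempty, $\Delta(\mu)$ is a positive integer for $\mu\ne0$, and it tends to infinity with $\mu$. So the sum in (\ref{eq:J}) has the form $1+O(q)$, and the coefficient of each power of $q$ is a polynomial in $t$. On the other hand, by (\ref{eq:inv}) and Lemma \ref{l:adm} the sum equals
$$\prod_{n,m}(q^{1-m}t^n)_\infty^{f(n,m)}.$$
Suppose that $f(n,m)\ne0$ for some $m\ge1$. Take such an $n$ of the least degree and then the largest $m$. The coefficient of $t^n$ in the product has order $1-m\le0$ in $q$, a contradiction. Hence $I=\prod_n(t^n)_\infty^{-f(n,0)}$.

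At $q=0$, $I$ is the Molien--Weyl integral for the Hilbert series, so $f(n,0)=c(n)$. This proves (\ref{eq:I}) and (\ref{eq:J}) as formal identities. The coefficient of $q$ in (\ref{eq:J}) is $-c(t)$, so $c(t)$ is a polynomial.

It remains to check convergence. The left side of (\ref{eq:I}) is holomorphic for $|t_j|<1$. For $x$ in a compact subset of $\C^\times$ and $l\ge0$ we have $|(q^{1-l}x)_\infty|\le{\rm const}\cdot q^{-l(l-1)/2}|x|^l$, with a similar lower bound when $x$ stays away from $q^\Z$. The powers of $z$ cancel by (\ref{eq:bal}), and we get
\begin{equation}
|U(t;zq^\mu)|\le{\rm const}\cdot q^{\Delta(\mu)}\prod_w|t_w|^{|w(\mu)|/2}.
\label{eq:Ubound}
\end{equation}
For $|t_j|=q^{-\sigma_j}$ this decays exponentially under (\ref{eq:omega}). By the maximum principle the sum is holomorphic in the stated domain of $t$, which is connected and contains 0. \qed

\punct{Factorization.}

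\begin{lemma}\label{l:cont}
Fix $q<1$ and $M>1$. There is a nonzero polynomial $\Theta(t)$ with the following property. For every $h$ holomorphic on $T$, the function $\Theta(t)\int_{T_c}Hh\,dz$ extends holomorphically to $|t_j|<M$. It is bounded there by a constant times the maximum of $|h|$ on a fixed compact set.
\end{lemma}

{\sc Proof.} For every set $\Sigma$ of weights lying in an open half-space, fix $x_\Sigma\in\frt$ with $Mq^{w(x_\Sigma)}<\frac12$ for $w\in\Sigma$. Choose $m$ so large that $H_m=\prod_w(q^mt_wz^w)_\infty^{-1}$ is holomorphic for $|t_j|\le M$ near all tori $q^{\theta x_\Sigma}T_c$, $0\le\theta\le1$. Then $H=H_m/\prod_l(1-v_lz^{w_l})$, where the product is finite and the $v_l$ are monomials in $t$ and $q$.

Suppose $\sum e_lw_l=0$ with integers $e_l\ge0$, not all zero. Then $1-\prod v_l^{e_l}$ is a linear combination of the factors $1-v_lz^{w_l}$ with coefficients in $\C[t][P]$. Multiplying by it, we split our fraction into fractions with fewer factors. We repeat this until the weights in each denominator form a set $\Sigma$ lying in an open half-space. For $|t_j|<1$ we can move the torus in each term to $q^{x_\Sigma}T_c$ without crossing poles. The new integrals have the required properties. \qed

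\begin{lemma}\label{l:fact}
For $q<1$ and $\sigma\in\Omega$,
$$
Z_q(a|a')=\eps^{-r}C\prod_n\bigl((q^{1-n\cdot a'})_\infty/(q^{n\cdot a})_\infty\bigr)^{c(n)}.
$$
\end{lemma}

{\sc Proof.} Fix $a-a'$ and $K$, and let $u=(a+a')/2$ vary. By (\ref{eq:split}),
$$Z_q=\eps^{-r}C\,|W|^{-1}\sum_kY_k(u),$$
where $Y_k$ is the mean of $F(q^a;z)U(q^{-a'};q^kz^{-1})$ over the torus $q^{k/2}T_c$. Each $Y_k$ is holomorphic for $\Re u_j>0$.

Suppose also that $\Re a_j>0$. Move the torus to $T_c$ through $\Re\lambda=\theta k/2$, $0\le\theta\le1$, keeping $\lambda'=\lambda-k$. The factors coming from roots have no poles, by (\ref{eq:refl}). Consider the factor $\Gamma^\C_q(x|x')$ coming from a weight $w$. If $w(k)\ge0$, then $\Re x>0$. If $w(k)<0$, then $\Re(x+x')=2\Re u_w+(\theta-1)w(k)>0$. So no pole is crossed, and
$$
Y_k=\int_{T_c}Hh_k\,dz,\qquad
h_k=(q)_\infty^r\prod_\alpha(z^\alpha)_\infty\cdot U(q^{-a'};q^kz^{-1}),
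$$
where $t=q^a$ in $H$. The function $h_k$ is holomorphic in $z\in T$ and in $u$. By Lemma \ref{l:cont}, for a suitable $\Theta$ the functions $\Theta(q^a)Y_k(u)$ continue holomorphically to $\Re u_j>-M'$, with $M'$ as large as we wish.

Let $\Re u$ lie in a small box where all $\Re a'_j<0$. By (\ref{eq:Ubound}) the functions $h_k$ decay exponentially in $k$, locally uniformly in $z$. (The maximum principle extends the bound across the hypersurfaces $z^\alpha\in q^\Z$.) So $\Theta Y_k$ decays exponentially. We may sum over $k$ first, by (\ref{eq:J}), and then apply the continuation of (\ref{eq:I}). This gives the required identity, multiplied by $\Theta$, over that box.

For $\Re u$ in a small box in $\Omega$, the functions $\Theta Y_k$ also decay exponentially, by Corollary \ref{cor}. They are holomorphic functions of $q^{u_1},\dots,q^{u_N}$. By Hadamard's three circles theorem the exponential bound holds over the convex hull of the two boxes. So $\sum_k\Theta Y_k$ is holomorphic there, and the identity continues to $\Omega$. \qed

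\punct{Proof of Theorem \ref{th:main}.}
Put
$$\mathcal E(a)=\sum_nc(n)\,(n\cdot a)(n\cdot a-1)-\sum_wa_w(a_w-1).$$
Lemma \ref{l:fact} expresses $Z_q(a|a')$ as the product of $q^{(\mathcal E(a)-\mathcal E(a'))/4}$, a nonzero function of $a+a'$, and $\prod_n\Gamma^\C_q(n\cdot a|n\cdot a')^{c(n)}$.

Take $K=Q^\vee$ and $a,a'=u\pm d/2$ with generic $u\in\Omega$ and $d\in\Z^N$. The substitution $k\mapsto-k$ and (\ref{eq:refl}) show that $Z_q(a'|a)=\pm Z_q(a|a')$. Hence $\mathcal E(u+d/2)=\mathcal E(u-d/2)$. As $\mathcal E$ is quadratic and $\mathcal E(0)=0$, it vanishes identically. Its linear part gives
\begin{equation}
\sum_nc(n)\,n_j=\dim V_j.
\label{eq:lin}
\end{equation}
Now Lemma \ref{l:fact}, for any $K$, takes the form
\begin{equation}
Z_q(a|a')=\Bigl(\frac{1-q}\eps\Bigr)^r(1-q)^{e}\prod_n\Gamma_q^\C(n\cdot a|n\cdot a')^{c(n)},
\label{eq:Zq}
\end{equation}
where $e=\dim V-\dim G-\sum c(n)$.

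Put $\Pi=\prod_w\la w\ra\ge1$. Let $\sigma\in\Omega$, and choose $\eta>0$ so that $\sigma^+=\sigma+(\eta,\dots,\eta)\in\Omega$. Then
\begin{equation}
\text{the part of $\cN_q(\sigma)$ where $\Pi>M$ is at most }M^{-2\eta}\cN_q(\sigma^+).
\label{eq:tail}
\end{equation}
Let $q$ be close to 1. If $\Pi\le M$, then all $w(k)$ are bounded, and all $w(s)$ lie within a bounded distance of $\frac{4\pi}\eps\Z$. Choose the fundamental domain for $s$ centered at 0. Then the region $\Pi\le M$ lies in a bounded set of pairs $(k,s)$ that does not depend on $q$. On bounded sets the integrands of $\cN_q$ and $Z_q$ converge uniformly as $q\to1$.

For generic $\sigma$ and $\eta$, Corollary \ref{cor}b and (\ref{eq:Zq}) give
$$\cN_q(\sigma)\asymp(1-q)^e\asymp\cN_q(\sigma^+)\qquad\text{as }q\to1.$$
By (\ref{eq:tail}), a fixed bounded set then carries at least half of $\cN_q(\sigma)$. Hence $\cN_q(\sigma)\asymp1$, and $e=0$. By monotonicity, $\cN_q(\sigma)$ stays bounded as $q\to1$ for every $\sigma\in\Omega$.

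Fatou's lemma now gives $\cN_1(\sigma)<\infty$, which is the absolute convergence. By (\ref{eq:tail}) the tails of $Z_q$ are uniformly small, so $Z_q\to Z_1$. Passing to the limit in (\ref{eq:Zq}), we get (\ref{eq:main}) with $\Gamma_1^\C(x|x')=\Gamma(x)/\Gamma(1-x')$ in place of $\Gamma^\C$. This holds for generic parameters, and hence for all by holomorphy. The factors $i^{x-x'}$ multiply the two sides by the same number, by (\ref{eq:lin}). This proves a).

To prove b), we may assume $\sigma=\bar\sigma$. The ray $\theta\sigma$ leaves $\Omega$ at some $\theta_0\le1$. Fix $q<1$. By Corollary \ref{cor} and monotone convergence, $Z_q(\theta\sigma|\theta\sigma)\to\infty$ as $\theta\uparrow\theta_0$. So the product in (\ref{eq:Zq}) has a pole at $\theta_0$.

For $x>0$, both $\Gamma_q^\C(x|x)$ and $\Gamma^\C(x|x)$ have simple zeros at the integers and no other zeros or poles. So the right side of (\ref{eq:main}) also has a pole at $\theta_0$. Therefore $\cN_1(\sigma)\ge\cN_1(\theta\sigma)\to\infty$, and Corollary \ref{cor}a applies. \qed

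\punct{Proof of Theorem \ref{th:exc}.}\label{ss:exc}
{\it Step 1: the hypotheses.} For $E_7$ use coordinates $(y_1,\dots,y_6;h)$ adapted to the subsystem $D_6+A_1$, where $2h$ is the highest root. The weights of $\mathbf{56}$ are $\pm y_j\pm h$ and the 32 half-spin weights $\frac12(\pm y_1\pm\dots\pm y_6)$ of one parity. The roots are $\pm y_j\pm y_l$, $\pm2h$, and the sums of $\pm h$ with the half-spin weights of the other parity. At $(0;1)$ both quadratic forms in (\ref{eq:bal}) equal 72. Being $W$-invariant, they coincide.

For dominant $x\ne0$ we have $h>0$, $y_1\ge\dots\ge y_5\ge|y_6|$, and
$$\sum|\alpha(x)|=68h+20y_1+16y_2+12y_3+8y_4+4y_5.$$
In each copy of $\mathbf{56}$, the weights $\pm y_j\pm h$ contribute at least $24h$ to $\sum|w(x)|$. The half-spin weights with equal signs at $y_1,y_2$ contribute at least $8(y_1+y_2)$. Those with opposite signs at $y_1,y_2$ and equal signs at $y_3,y_4$ contribute at least $4(y_3+y_4)$. Hence
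$$\sum|w(x)|-\sum|\alpha(x)|\ge4h+4y_1+8y_2+4(y_4-y_5)>0.$$

The branching rules for $E_7\supset E_6\supset F_4\supset G_2$ are
\begin{gather*}
\mathbf{56}=u^3+u^{-3}+\mathbf{27}\,u+\mathbf{27}^*u^{-1},\qquad
\mathfrak e_7=\mathfrak e_6+1+\mathbf{27}\,u^{-2}+\mathbf{27}^*u^2,\\
\mathbf{27}=\mathbf{26}+1,\quad\mathfrak e_6=\mathfrak f_4+\mathbf{26},\qquad
\mathbf{26}=3\cdot\mathbf7+5,\quad\mathfrak f_4=\mathfrak g_2+5\cdot\mathbf7+3.
\end{gather*}
Here $u$ parametrizes the one-dimensional torus commuting with $E_6$. Up to trivial summands, the virtual character $V-\mathfrak g$ of each pair restricts to that of the next pair. So (\ref{eq:bal}) and $\Omega\ne\emptyset$ hold in all four cases. All $V_j$ have the same weights up to sign, so (\ref{eq:omega}) is just an upper bound on $\sum\sigma_j$.

\smallskip
{\it Step 2: specializations.} We compute $-c(t)$ as the coefficient of $q$ in (\ref{eq:J}), choosing $z$ conveniently. If $t_wz^w=1$, then $U(t;zq^\mu)=0$ unless $w(\mu)\ge0$.

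For $E_6$, take $t_4=1$ and $z$ generic in the torus of $F_4$. Such a $z$ is regular in $E_6$. Three weights of $V_4$ vanish on this torus; they sum to zero and span its annihilator. So only the $\mu$ in the coroot lattice of $F_4$ survive. By the branching rules, the remaining terms are those for $F_4$ multiplied by $(q)_\infty\prod_{j\le3}(qt_j)_\infty$. Hence
\begin{equation}
c_{E_6}(t_1,t_2,t_3,1)=c_{F_4}(t_1,t_2,t_3)+t_1+t_2+t_3+1.
\label{eq:r1}
\end{equation}

For $E_7$, take $z$ to be a generic element of the torus of $E_6$ times $u$. Choose either $u=t_3=1$, or $t=(u^{-3},u^3,v)$. In both cases the two weights $u^{\pm3}$ restrict $\mu$ to the coroot lattice of $E_6$. The branching rules give
\begin{align}
c_{E_7}(t_1,t_2,1)&=c_{E_6}(t_1,t_2,t_1,t_2)+2(t_1+t_2)+1,\label{eq:r2}\\
c_{E_7}(u^{-3},u^3,v)&=c_{E_6}(u^4,vu,u^{-4},vu^{-1})\notag\\
&\qquad+1+u^6+u^{-6}+v(u^3+u^{-3}).\label{eq:r3}
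\end{align}

The polynomials listed in the theorem satisfy these relations. Indeed, write $h_m=h_m(t_1,t_2)$, $X=t_1t_2$ and $\chi_m=h_m(u^3,u^{-3})$. After expansion, both sides of (\ref{eq:r1}), (\ref{eq:r2}), (\ref{eq:r3}) become, respectively,
\begin{gather*}
(1+t_3+t_3^2)(1+h_1+h_2+X^2)+t_3^3+h_3+(t_3+t_3^2)Xh_1+t_3^3X^3-t_3^6X^6,\\
1+2h_1+h_2+2h_3+h_4+X(1+h_2)+X^2(1+2h_1+h_2)+X^3+X^4+X^6-X^{12},\\
2+\chi_4+(v+v^3)(2\chi_1+\chi_3)+3v^2\chi_2+3v^4+v^6-v^{12}.
\end{gather*}

\smallskip
{\it Step 3: a bound for the exponents.} Call a monomial {\it diagonal} if all its exponents are equal. Let $t^n$ be a nondiagonal monomial of $c$ such that no higher power of it occurs in $c$. We claim that $c(n)>0$.

By Step 1, the sum (\ref{eq:J}) is holomorphic near $|t_1\cdots t_N|=1$. The hypersurface $qt^n=1$ meets this set. At its generic points the right side of (\ref{eq:J}) vanishes to order $c(n)$. This proves the claim.

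Let $m$ be the largest exponent in the nondiagonal monomials of $c$, and suppose it is attained at $t_j$. By the claim, all nondiagonal monomials with $n_j=m$ have positive coefficients. Pick one of them, an index $l$ with $n_l\ne m$, and a third variable. When the third variable is set to 1, this monomial stays nondiagonal and cannot cancel. Thus (\ref{eq:r1}) gives $m\le3$ for $E_6$. Once $c_{E_6}$ is known, (\ref{eq:r2}) gives $m\le4$ for $E_7$.

\smallskip
{\it Step 4: uniqueness.} Let $\psi$ be the difference between the true polynomial $c$ and the listed one. Then $\psi(0)=0$. By Step 2 and symmetry, $\psi$ vanishes when any $t_j=1$. The coefficients of diagonal monomials with exponent above 3 (for $E_6$) or 4 (for $E_7$) are visible in that restriction, so they vanish. Hence $\psi$ has degree at most 3, respectively 4, in each variable.

For $E_6$, the action of the center shows that $\psi$ is invariant under $(x,y)\mapsto(\xi x,\xi^{-1}y)$ with $\xi^3=1$. So $\psi$ is divisible by $\prod_j(1-t_j^3)$, and is a constant multiple of it. Since $\psi(0)=0$, we get $\psi=0$.

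For $E_7$, the center gives $\psi(-t)=\psi(t)$. Using (\ref{eq:r3}) as well, we see that $\psi$ is divisible by $\prod_j(1-t_j^2)\prod_{j<l}(1-t_jt_l)$. This product has degree 4 in each variable, so again $\psi=0$.

Finally, the proof of Theorem \ref{th:main}b shows that the ray $\sigma=(\theta,\dots,\theta)$ leaves $\Omega$ at the first pole of the right side of (\ref{eq:main}). In each case the only negative term of $c$ is $-(t_1\cdots t_N)^\beta$, and it has the highest degree. So this pole is at $N\theta=1/\beta$. \qed

\section{Final remarks}

\punct{Representations that are not self-dual.}
Lemma \ref{l:adm} and the identity (\ref{eq:inv}) hold for every $V$. Self-duality enters the proof of Theorem \ref{th:q} through the formula for $\Delta(\mu)$. For $E_6$ with $4\cdot\mathbf{27}$ or $3\cdot\mathbf{27}+\mathbf{27}^*$, the order $\Delta(\mu)$ tends to $-\infty$ in some directions. We have not proved these two remaining conjectures of \cite{OS}. For the integrals, Lemma \ref{l:adm} reduces them to the vanishing of $f(n,m)$ for $m\ge1$ and the computation of the Hilbert series.

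\punct{Other integrals.}
We make no claim when $\Omega$ is empty. This happens, for instance, for the adjoint representation, where the integrand of (\ref{eq:main}) does not decay. The balanced integrals of \cite{SS1,SS2} do not satisfy (\ref{eq:bal}) and are not special cases of Theorem \ref{th:main}. It would be interesting to find a description of them in terms of invariants.

\end{document}
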